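\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\K}{\Bbbk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\om}{\omega}
\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\di}{\partial}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tPsi}{\widetilde{\Psi}}
\newcommand{\Disc}{\mathrm{Disc}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sing}{\mathrm{Sing}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}

\title[Trivializing semi-weighted homogeneous ICIS]
{Trivializing families of semi-weighted homogeneous ICIS by solving one equation}
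\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ define a weighted-homogeneous ICIS, real or complex, whose obstruction
locus is the origin. A theorem of Kerner and Mendes gives a contact
trivialization of every higher order deformation $f+\ep g$ that is analytic
(resp.\ Nash) in weighted-polar coordinates and satisfies Lipschitz/$C^1$
estimates.

We give a short proof. The coordinate change and the matrix factor come together
from one polynomial equation on the sphere, which does not depend on $g$ and is
solved by the inverse function theorem. Two clauses of the original statement
are false as printed. We give counterexamples, and prove the theorem with these
two clauses corrected.
\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be $\R$ or $\C$, and give the coordinates of $\K^N$ positive integer
weights $\om_1\le\dots\le\om_N$. Let $f=(f_1,\dots,f_c)$ be weighted-homogeneous
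polynomials, of weights $p_1,\dots,p_c$, defining a complete intersection
$X_o=V(f)\subset(\K^N,o)$. We study the families
\[
F_\ep=f+\ep\cdot g,\qquad g_i\in\K\{x\},\qquad
\mathrm{ord}_\om\, g_i\ge p_i+\de,
\]
where $\de\ge1$ is an integer and $\ep\in \Disc:=\{\ep\in\K:|\ep|\le1\}$.

\subsection{}
If $X_o$ has an isolated singularity, one looks for a contact trivialization
$F_\ep=U_\ep\cdot f\circ\Psi_\ep$ with $\Psi_\ep$ and $U_\ep$ as regular as
possible.
\begin{itemize}
\item Integration of controlled vector fields gives $C^\ell$ and bi-Lipschitz
trivializations once $\de$ is large enough, see \cite{RS}, \cite{FR}, \cite{CSS}.
\item For $c=1$, right trivializations that become analytic after a (weighted)
blowup are due to Kuo \cite{Kuo} and Fukui--Paunescu \cite{FP}. For the Nash
triviality of families of real zero sets after a modification, see \cite{FKS}.
\item Kerner and Mendes \cite[Theorem 3.1]{KM} combine analyticity, the Nash
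property and metric control, assuming that their obstruction locus $\Sigma$
(\S\ref{Sec.Sigma}) is the origin. They first deform the foliation of $\K^N$ by
weighted-homogeneous arcs, which trivializes the zero sets. The matrix is then
obtained from Mather's theorem and a local-to-global argument for ideals.
\end{itemize}

\subsection{}
We reprove the last result without passing through foliations, zero sets or
ideals.

\smallskip\noindent
{\bf Theorem \ref{Thm.Main}} (roughly): {\em if $\Sigma=\{o\}$, then $F_\ep$ has
a contact trivialization that is analytic in weighted-polar coordinates, and Nash
for polynomial $g$. The homeomorphism is tangent to the identity. It is
bi-Lipschitz for $\de\ge\om_N-\om_2$, and $C^1$ for $\de>\om_N-\om_2$.}

\smallskip
The proof rests on the equation
\begin{equation}\label{Eq.Intro}
\big(\one+z\,f(s)^*\big)\cdot f\big(s+D(s)f'(s)^*z\big)=f(s)+w
\end{equation}
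for an unknown $z\in\K^c$. Here $s$ lies on the unit sphere, $w\in\K^c$ is small,
and $D(s)$ is an explicit non-negative diagonal matrix. The $z$-derivative of the
left side at $z=0$ is $\|f\|^2\one+f'Df'^*$, which is positive definite when
$\Sigma=\{o\}$. So the equation can be solved. When $w$ is the rescaled
perturbation, \eqref{Eq.Intro} is already the required contact equivalence.

\begin{Remark}\label{Rem.Intro}
\begin{enumerate}[\bf i.]
\item Read literally, \cite[Theorem 3.1]{KM} is false in two places.
Theorem \ref{Thm.Main} contains all its other assertions.
\begin{itemize}
\item If the weights $p_i$ are not all equal, it can happen that no choice of $U$
is analytic in polar coordinates (Example \ref{Ex.Matrix}). The regularity at the
origin claimed for $U$ belongs to the rescaled matrix $\tU=t^{-p}Ut^p$, where $t$
is the polar radius. This is also the matrix that appears at the end of Step 1 of
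the proof in \cite{KM}. We prove all the claims for $\tU$, and we prove them for
$U$ with a loss of $\max p_i-\min p_i$ in $\de$. For equal $p_i$, in particular
for hypersurfaces, $\tU=U$ and nothing changes.
\item For $c=1$ one can take $U=1$, and one can have the Lipschitz threshold
$\om_N-\om_2$, but in general not both at once (Example \ref{Ex.Right}). With
$U=1$ we obtain the threshold $\om_N-\om_1$, and the example shows that it is
sharp.
\end{itemize}
\item Moving along the conjugate gradients, with the factors $d_j$ of
\S\ref{Sec.Sigma}, is the Ansatz of \cite{KM}. It goes back to Tougeron's implicit
function theorem \cite{Tou}. The idea of keeping $x_1$ fixed also comes from
\cite{KM}, as does a term $\|f\|^2z$, which serves there to extend an equation
from the link to the sphere. The same regularization is familiar from the
Levenberg--Marquardt method \cite{YF}. Our observation is that this term is
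produced by the matrix $\one+zf^*$, so that a single equation gives both $\Psi$
and $U$.
\item We do not treat the companion results of \cite{KM} on foliations with
$\Sigma\ne\{o\}$ and on perturbations of the same order.
\end{enumerate}
\end{Remark}

\subsection{Notations and conventions}\label{Sec.Notations}
\begin{enumerate}[\bf i.]
\item Vectors are columns, $A^*$ is the conjugate transpose, and
$\di_jf=\di f/\di x_j\in\K^c$. We write $t^\om$, $t^p$ for the diagonal matrices
with entries $t^{\om_j}$, $t^{p_i}$, and put $\Delta:=\max p_i-\min p_i$. If
$N=1$ we set $\om_2:=\om_1$. Analytic and Nash always mean real-analytic and real
Nash, also for $\K=\C$.

\item Let $\bS\subset\K^N$ be the unit sphere. The weighted-polar map
$\sigma(s,t)=t^\om s$ is a Nash diffeomorphism
$\bS\times\R_{>0}\to\K^N\setminus o$, because $t\mapsto\|t^{-\om}x\|$ decreases
from $\infty$ to $0$ with non-zero derivative. Its inverse $(S,T)$ satisfies
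\begin{equation}\label{Eq.ST}
S(\lambda^\om x)=S(x),\qquad T(\lambda^\om x)=\lambda T(x)\qquad(\lambda>0).
\end{equation}
Let $\cO$ be the ring of germs of $\K$-valued analytic functions of $(s,t,\ep)$
along the compact set
$K_o:=\bS\times\{0\}\times \Disc\subset\bS\times\R\times\K$. A function of
$(x,\ep)$, $x\ne o$, is identified with its polar presentation, obtained by
setting $x=t^\om s$. As in \cite{KM}, we call it {\em blow-analytic} if this
presentation extends to an element of $\cO$. For vectors and matrices such
conditions are understood entrywise.

\item We use the {\em inverse function theorem along a compact set}. Suppose an
analytic map of manifolds is injective on a compact set $K$ and has invertible
differential at all points of $K$. Then it maps a neighborhood of $K$
analytically and diffeomorphically onto a neighborhood of the image of $K$.
(If injectivity failed on every neighborhood, there would be points $a_n\ne b_n$
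approaching $K$ with equal images. Along a subsequence they would converge to the
same point of $K$, contradicting the usual inverse function theorem.) If the map
is Nash and $K$ is semialgebraic, the inverse is Nash.
\end{enumerate}

\section{Absorbing a small perturbation on the sphere}

\subsection{The obstruction locus $\Sigma$}\label{Sec.Sigma}
Call $r$ a {\em break} if $r=0$, or if $0<r<N$ and $\om_r<\om_{r+1}$. The
obstruction locus of \cite{KM} is
\[
\Sigma:=\bigcup_{r\text{ a break}}\Sing[X_o\cap V(x_1,\dots,x_r)].
\]
Here a point of $X_o\cap V(x_1,\dots,x_r)$ counts as singular if the vectors
$\di_{r+1}f,\dots,\di_Nf$ at that point do not span $\K^c$. Put
\[
d_j(s):=\sum_{i:\ \om_i\le\om_j}|s_i|^2\ \ge\ |s_j|^2 .
\]
For $s\in\bS$ the indices $j$ with $d_j(s)=0$ are $1,\dots,r$ for some break $r$,
and then $s_1=\dots=s_r=0$. Hence $\Sigma=\{o\}$ implies, for $s\in\bS$ and
$z\in\K^c$:
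\begin{equation}\label{Eq.Sigma}
\text{if $f(s)=0$ and $d_j(s)\cdot z^*\di_jf(s)=0$ for all $j$, then $z=0$.}
\end{equation}
This is the only way in which the hypothesis is used.

\subsection{Solving the equation}
For $(s,z)\in\bS\times\K^c$ define a matrix $W(s,z)$ and a vector
$h(s,z)\in\K^N$ in one of two ways, adapted to contact and to right equivalence.
\begin{itemize}
\item[$(\cK)$] Put $W=\one+z\,f(s)^*$ and $h_j=d_j(s)\cdot\di_jf(s)^*z$, with one
exception: if $\om_1<\om_2$, put $h_1=0$.
\item[$(\cR)$] (Only for $c=1$.) Put $W=1$ and $h_j=d_j(s)\cdot\di_jf(s)^*z$ for
all $j$.
\end{itemize}

\begin{Lemma}\label{Lem.Main}
Suppose $\Sigma=\{o\}$. In either case there are $\rho>0$ and a Nash map
$Z:\bS\times\{w\in\K^c:\|w\|<\rho\}\to\K^c$, with $Z(s,0)=0$, such that
$z=Z(s,w)$ satisfies
\begin{equation}\label{Eq.Main}
W(s,z)\cdot f\big(s+h(s,z)\big)=f(s)+w .
\end{equation}
\end{Lemma}

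\begin{proof}
The map $G(s,z):=W\cdot f(s+h)-f(s)$ is polynomial in the real coordinates, and
$G(s,0)=0$. Let $A(s)$ be its $z$-derivative at $z=0$. It suffices to show that
$A(s)$ is injective for each $s\in\bS$. Then \S\ref{Sec.Notations}.iii applies to
$(s,z)\mapsto(s,G(s,z))$ along $\bS\times\{0\}$, and the inverse map is
$(s,w)\mapsto(s,Z(s,w))$.

With all functions evaluated at $s$, we have
\[
z^*Az=
\begin{cases}
\|f\|^2\|z\|^2+\sum_{j:\ \om_j\ge\om_2}d_j\,|z^*\di_jf|^2&\text{in case }(\cK),\\[2pt]
\sum_{j}d_j\,|z^*\di_jf|^2&\text{in case }(\cR).
\end{cases}
\]
Suppose $Az=0$ with $z\neq0$, so that each of these summands vanishes. Euler's
identity gives
\begin{equation}\label{Eq.Euler}
\sum_j\om_j\,s_j\cdot z^*\di_jf=\sum_ip_i\,\bar z_if_i .
\end{equation}
As $d_j\ge|s_j|^2$, the $j$-th term on the left is zero whenever
$d_j\cdot z^*\di_jf=0$.

In case $(\cR)$ the whole left side is therefore zero, and so $f(s)=0$.

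In case $(\cK)$ we have $f(s)=0$ at once. If $\om_1<\om_2$, then
\eqref{Eq.Euler} reduces to $s_1\cdot z^*\di_1f=0$. Since now $d_1=|s_1|^2$, we
get $d_1\cdot z^*\di_1f=0$ as well.

In both cases $f(s)=0$ and $d_j\cdot z^*\di_jf=0$ for all $j$. This contradicts
\eqref{Eq.Sigma}.
\end{proof}

\section{Contact trivialization of the family $f+\ep\cdot g$}

Below, $\Psi^{-1}$ is the inverse map and $U^{-1}$ is the inverse matrix.

\begin{Theorem}\label{Thm.Main}
Suppose $\Sigma=\{o\}$. There are homeomorphisms $\Psi_\ep$ of $(\K^N,o)$ and
invertible $c\times c$ matrices $U_\ep(x)$, for $\ep\in \Disc$, with
$\Psi_0=\Id$, $U_0=\one$ and
\[
f+\ep\cdot g=U_\ep\cdot f\circ\Psi_\ep .
\]
Put $\tU:=t^{-p}Ut^p$, so that $\tU=U$ if $\Delta=0$. The following hold.
\begin{enumerate}[\bf 1.]
\item The maps $\Psi^{\pm1}$ and the matrices $U^{\pm1}$ are analytic in
$(x,\ep)$ for $x\ne o$. Each $\Psi_\ep$ is differentiable at $o$, with
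$\Psi_\ep'(o)=\Id$. The maps $\Psi^{\pm1}$ and the matrices $\tU^{\pm1}$ are
blow-analytic. If $\de\ge\Delta$, then so are $U^{\pm1}$.
\item If $g$ is polynomial (or Nash), then everything asserted to be analytic in
part 1, including the polar presentations, is Nash.
\item If $\de\ge\om_N-\om_2$, then $\Psi_\ep$ is bi-Lipschitz. If
$\de>\om_N-\om_2$, it is a $C^1$-diffeomorphism.
\item If $\de\ge\om_N$, then $\tU_\ep^{\pm1}$ are Lipschitz. If $\de>\om_N$, they
are $C^1$. The same holds for $U_\ep^{\pm1}$ with $\de-\Delta$ in place of $\de$.
\item If $c=1$, there is also a trivialization with $U_\ep=1$. It satisfies parts
1 and 2, and part 3 with $\om_1$ in place of $\om_2$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We use Lemma \ref{Lem.Main} in case $(\cK)$ for parts 1--4, and in case $(\cR)$
for part 5. Put $m=\om_2$ in the first case and $m=\om_1$ in the second. Thus
$h_j=0$ whenever $\om_j<m$.

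\medskip\noindent
{\bf Step 1.} {\em The trivialization.}
Set
\[
w:=\ep\cdot t^{-p}g(t^\om s)\in t^\de\cO,\qquad z:=Z(s,w),\qquad h:=h(s,z).
\]
Since $Z(s,0)=0$, both $z$ and $h$ lie in $t^\de\cO$ and vanish for $\ep=0$.
For $x=t^\om s$ with small $t>0$ define
\begin{equation}\label{Eq.Def}
\Psi_\ep(x):=t^\om(s+h),\qquad \tU_\ep(x):=W(s,z),\qquad
U_\ep(x):=t^p\,W(s,z)\,t^{-p}.
\end{equation}
At the origin put $\Psi_\ep(o)=o$ and $U_\ep(o)=\tU_\ep(o)=\one$. Then
$\Psi_0=\Id$ and $U_0=\one$. By weighted homogeneity and \eqref{Eq.Main},
\[
F_\ep(x)=t^p\big(f(s)+w\big)=t^p\,W\cdot f(s+h)=U_\ep(x)\cdot f(\Psi_\ep(x)).
\]
We have $\tU-\one\in t^\de\cO$, so $\tU$ is invertible over $\cO$. Conjugation by
$t^p$ multiplies the $(i,j)$ entry by $t^{p_i-p_j}$. Therefore
\begin{equation}\label{Eq.U}
\tU^{\pm1}-\one\in t^\de\cO,\qquad U^{\pm1}-\one\in t^{\de-\Delta}\cO .
\end{equation}

By \eqref{Eq.ST}, the map $(x,\ep)\mapsto(\Psi_\ep(x),\ep)$ lifts through
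$\sigma$ to
\[
\tPsi(s,t,\ep):=\big(S(s+h),\ t\cdot T(s+h),\ \ep\big),
\]
which is analytic near $K_o$. On the hypersurface $\{t=0\}$ it is the identity,
and $\di_t\big(t\cdot T(s+h)\big)=1$ there. By \S\ref{Sec.Notations}.iii, $\tPsi$
is an analytic diffeomorphism between neighborhoods of $K_o$. It preserves $\ep$
and the sign of $t$. Hence each $\Psi_\ep$ is a homeomorphism of $(\K^N,o)$, and
$\Psi^{\pm1}$ are blow-analytic and analytic off $o$.

\medskip\noindent
{\bf Step 2.} {\em Statements 1 and 2.}
In view of Step 1, only the differentiability at $o$ is left in part 1. For small
$t$ we have $|h_j|\le Ct^\de d_j(s)$, and
\[
t^{\om_j}d_j(s)\le\sum_{i:\ \om_i\le\om_j}t^{\om_i}|s_i|\le\sum_i|x_i| .
\]
Thus $\Psi_\ep(x)-x=t^\om h=O(t^\de\|x\|)=o(\|x\|)$.

If $g$ is Nash, then so is $w$. As $Z,S,T$ are Nash, all the maps of Step 1 and
their inverses are Nash. This is part 2.

\medskip\noindent
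{\bf Step 3.} {\em Statements 3, 4 and 5.}
Let $\di$ be the partial derivative in $x_j$, or in $\mathrm{Re}\,x_j$ or
$\mathrm{Im}\,x_j$ if $\K=\C$. Differentiating \eqref{Eq.ST} gives
$\di S=t^{-\om_j}\xi(s)$ and $\di T=t^{1-\om_j}a(s)$, where $\xi$ is an analytic
vector field on $\bS$ and $a$ is an analytic function on $\bS$. So
$\di=t^{-\om_j}(\xi+a\,t\di_t)$, and
\begin{equation}\label{Eq.Der}
\di\,(t^n\cO)\subseteq t^{n-\om_j}\cO\qquad\text{for every integer }n .
\end{equation}
Recall that a continuous map on a ball, which is $C^1$ off the center, is
Lipschitz if its derivative is bounded. It is $C^1$ if its derivative has a limit
at the center. Part 4 now follows from \eqref{Eq.U} and \eqref{Eq.Der}.

The $i$-th component of $\Psi_\ep-\Id$ lies in $t^{\de+\om_i}\cO$, and is zero if
$\om_i<m$. By \eqref{Eq.Der}, the real Jacobian matrix satisfies
\[
\Psi_\ep'=\Id+O(t^{\de+m-\om_N}),\qquad t^{-\om}\,\Psi'_\ep\,t^{\om}=\Id+O(t^\de).
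\]
The second relation gives $\det\Psi'_\ep\to1$ as $x\to o$. If $\de\ge\om_N-m$,
the first shows that $\Psi'_\ep$ is bounded. Then $(\Psi_\ep')^{-1}$ is bounded by
Cramer's rule, and $\Psi_\ep$ is bi-Lipschitz. If $\de>\om_N-m$, then
$\Psi_\ep'\to\Id$, and $\Psi_\ep$ is a $C^1$-diffeomorphism. In case $(\cK)$ this
is part 3. In case $(\cR)$ we have $U=1$, and this completes part 5.
\end{proof}

The next two examples, valid over both fields, show that the corrections
announced in Remark \ref{Rem.Intro} are needed for any choice of trivialization.

\begin{Example}\label{Ex.Matrix}
(The condition $\de\ge\Delta$ in part 1 cannot be lowered.) Take $\om=(1,1,1)$,
integers $1\le\de<\Delta$, and
\[
F_\ep=\big(x_1x_2+\ep\, x_3^{2+\de},\ \
x_1^{2+\Delta}+x_2^{2+\Delta}-x_3^{2+\Delta}\big).
\]
The smallest case is $(x_1x_2+\ep x_3^3,\ x_1^4+x_2^4-x_3^4)$. At a point of
$X_o\setminus o$ we have $x_3\ne0$ and $(x_1,x_2)\ne(0,0)$, so the two gradients
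of $f$ are independent. Thus $\Sigma=\Sing(X_o)=\{o\}$.

Fix $\ep\ne0$. Suppose $F_\ep=U\cdot f\circ\Psi$, where $U$ and $\Psi$ are
blow-analytic and $\Psi'(o)=\Id$. Put $x=\tau\cdot(u,v,1)$, with small $u,v\in\K$
and $\tau\ge0$. The polar coordinates are analytic functions of $(u,v,\tau)$.
Hence $U$ is analytic in $(u,v,\tau)$, and $\Psi=\tau\cdot\psi$ with $\psi$
analytic and $\psi(u,v,0)=(u,v,1)$. The first row of the equivalence, divided by
$\tau^2$, reads
\[
uv+\ep\,\tau^\de=U_{11}\,\psi_1\psi_2+\tau^\Delta\, U_{12}\,f_2(\psi).
\]
By the implicit function theorem, $\psi_1=\psi_2=0$ defines a curve
$u=u(\tau)$, $v=v(\tau)$. Differentiate the identity in $\mathrm{Re}\,u$ and in
$\mathrm{Re}\,v$, and restrict to this curve. We get
$u(\tau),v(\tau)=O(\tau^\Delta)$. The identity itself then gives
$\ep\,\tau^\de=O(\tau^\Delta)$, a contradiction.
\end{Example}

\begin{Example}\label{Ex.Right}
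(The Lipschitz threshold $\om_N-\om_1$ in part 5 cannot be lowered.) We compare
values on two polar arcs. This method is due to Henry and Parusi\'nski
\cite{HP}, and the higher order form needed here appears in \cite{Ng}. Take
$\om=(1,k)$, an integer $1\le\de<k-1$, and
\[
F_\ep=y^3-3x^{2k}y+\ep\, x^{3k+\de}.
\]
The origin is the only critical point of $f$, and $X_o\cap V(x)=\{o\}$. So
$\Sigma=\{o\}$. Note that $\de>\om_N-\om_2=0$.

Fix $\ep\ne0$. Suppose $F_\ep=f\circ\Psi$, where $\Psi$ is bi-Lipschitz and
differentiable, with $\Psi'(o)=\Id$. For $x\to0^+$ put $P_\pm=(x,\pm x^k)$ and
$\Psi(P_\pm)=(a_\pm,b_\pm)$. Then $a_\pm=x+o(x)$ and $a_+-a_-=O(x^k)$. Hence
$a_+/a_-=1+O(x^{k-1})$.

The gradient of $F_\ep$ at $P_\pm$ is $O(x^{3k-1})$. As $(\Psi')^{-1}$ is
bounded, the same bound holds for $\di_yf(a_\pm,b_\pm)=3(b_\pm^2-a_\pm^{2k})$.
Therefore $b_\pm^2=a_\pm^{2k}\,(1+O(x^{k-1}))$, and
\[
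F_\ep(P_\pm)^2=b_\pm^2\,(b_\pm^2-3a_\pm^{2k})^2=4a_\pm^{6k}\,\big(1+O(x^{k-1})\big).
\]
So $F_\ep(P_+)^2/F_\ep(P_-)^2=1+O(x^{k-1})$. But
$F_\ep(P_\pm)=x^{3k}(\mp2+\ep x^\de)$, so this ratio equals
$1-2\ep x^\de+O(x^{2\de})$. This contradicts $\de<k-1$.
\end{Example}

Finally, a deformed foliation, which is the starting point in \cite{KM}, can be
read off from the trivialization.

\begin{Corollary}
Suppose $\Sigma=\{o\}$. The arcs $\gamma_{\ep,s}(t):=\Psi_\ep^{-1}(t^\om s)$,
$s\in\bS$, are analytic in $(\ep,s,t)$, and Nash if $g$ is. For each $\ep$ they
foliate $(\K^N,o)$. The arc $\gamma_{\ep,s}$ is tangent to $\gamma_{0,s}$, and it
lies in $V(F_\ep)$ if and only if $\gamma_{0,s}$ lies in $X_o$.
\end{Corollary}

\begin{proof}
The arcs $\gamma_{0,s}(t)=t^\om s$ foliate $\K^N$. Apply parts 1 and 2 of
Theorem \ref{Thm.Main}, together with
$F_\ep(\gamma_{\ep,s}(t))=U_\ep(\gamma_{\ep,s}(t))\cdot t^pf(s)$.
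\end{proof}

\end{document}
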